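\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}

\begin{document}
\title{Classical-Quantum Arbitrarily Varying Wiretap Channel:\\
A Short Proof of the Common Randomness Assisted\\ Secrecy Capacity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Boche, Cai, Deppe, and
N\"otzel for the common randomness assisted secrecy capacity of an arbitrarily
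varying classical-quantum wiretap channel. For the direct part, we take a random
codebook and a random permutation as the common randomness. It is then enough to
bound two expectations, and both bounds come from the concavity of the operator
logarithm. For the converse, we repeat a given code many times with one value of
the common randomness. The proof needs no typical subspaces, operator Chernoff
bound, entropy continuity estimate, net of channels, or reduction of the common
randomness. As an application, we show that the capacity is the same under a
weaker and under a stronger secrecy criterion.
\end{abstract}

\tableofcontents

\section{Introduction}

A communication system may be attacked in two ways at once: a jammer disturbs the
transmission while an eavesdropper listens to it. A code for such a system has to
be decodable whatever the jammer does, and it has to reveal almost nothing to the
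eavesdropper. Randomness shared by the sender and the legitimate receiver helps
with this task even when the eavesdropper knows it, provided that the jammer does
not.

For channels with classical input and quantum outputs, the best rate in this
setting was determined by Boche, Cai, Deppe, and N\"otzel
\cite[Theorem 2]{BCDN}. Their direct part constructs a deterministic code that is
secure for exponentially many state sequences simultaneously. It combines typical
subspaces, a variant of the covering lemma based on the operator Chernoff bound,
the Fannes inequality, a coding theorem for compound channels, and a net of
channels. Their converse first reduces the amount of common randomness by a
further Chernoff argument.

In this paper, we prove the same theorem from three short lemmas, all of which are
proved here. Three observations make this possible.

First, the definition of the capacity averages over the common randomness
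\emph{before} it maximizes over the jammer's states. If the codebook is part of
the common randomness, it suffices to bound an expectation for one state sequence
at a time. Nothing has to be concentrated or derandomized.

Second, the formula is regularized, so a loss of $O(\log k)$ on a block of $k$
letters does not matter. At this price, every channel has bounded likelihood ratio
operators whose mean is at most the identity. Their sum over the types of the state
sequences gives one decoder that works for all these types.

Third, the converse does not have to make the common randomness small. If a code
is used $m$ times with the same outcome $\gamma\in\Gamma$, then hiding $\gamma$
costs the legitimate receiver at most $\log|\Gamma|$ in total. This cost is
negligible as $m\to\infty$, however large $\Gamma$ is.

\medskip
The \emph{arbitrarily varying channel} describes a jammer who picks a new channel
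state for every letter. It goes back to \cite{BBT}, and the role of shared
randomness was clarified in \cite{Ahl1}. For classical-quantum channels, see
\cite{AB,BBJN}. We use the robustification technique of \cite{Ahl3}, which turns a
code for a compound channel into a code for an arbitrarily varying channel by a
random permutation.

The \emph{wiretap channel} of \cite{Wyn} describes an eavesdropper. Its
classical-quantum version was solved in \cite{De,CWY}. Our secrecy estimate,
Lemma \ref{lem:cover}, is a known resolvability bound. Its first step is due to
Hayashi \cite{Hay15}. Its second step is a weak form of the trace inequality of
Cheng, Gao, Hirche, Huang, and Liu \cite{CGHHL}, which we derive directly from the
integral formula for the logarithm.

The \emph{arbitrarily varying classical-quantum wiretap channel} has both
attackers. It was studied in \cite{BC,BCDN0} before \cite{BCDN}, and extensions
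are given in \cite{BCDN2,BCDN3}. The classical formula is due to Wiese, N\"otzel,
and Boche \cite{WNB}. From them and from \cite{BCDN} we take the idea of first
treating a mixed model, compound for the legitimate receiver and arbitrarily
varying for the eavesdropper. The converses of both papers limit the common
randomness, and we are not aware of an earlier proof that avoids this step. Using
one seed for many blocks is familiar from the \emph{construction} of wiretap codes
\cite{BT12}.

For \emph{decoding under channel uncertainty}, it is customary to combine
polynomially many channels; see \cite{BB} and the short proof in \cite{Mos}. We use
the measurement of Beigi and Tomamichel \cite{BeTo}, whose error analysis we
follow. The closest use of it is \cite{WHMC}, where a dominating family of
operators, obtained from Schur--Weyl duality, makes it universal. Here a sum over
types plays that role. Lemma \ref{lem:ratio} uses the pinching method
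\cite{HP,Hay02} with a rounded spectrum, as in \cite{TH}. Universal wiretap codes
with shared randomness for unknown \emph{memoryless} channels are constructed in
\cite{WMT} from universal symmetric states and convex splitting.

\medskip
The rest of the text is arranged as follows.

Section \ref{sec:pre} fixes the notation and lists the textbook facts that we use.

In Section \ref{sec:mixed} we analyze a random code for the mixed model.

In Section \ref{sec:main} we prove the capacity formula.

Section \ref{sec:crit}, on which that proof does not depend, applies our estimates
to two other secrecy criteria.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic Notations}

All alphabets are finite and all Hilbert spaces are finite-dimensional. Logarithms
are natural; another base only rescales all rates. We write
$\mathsf P(\mathsf A)$ for the probability distributions on $\mathsf A$ and
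$\mathcal S(H)$ for the density operators on $H$. A number added to an operator
stands for that multiple of the identity $\id$. Logarithms and negative powers of a
state are taken on its support.

Let $S(\rho)=-\tr\rho\log\rho$ and
$D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)\ge0$. An \emph{ensemble}
$\{p(u),\rho_u\}$ is a finite family of states with probabilities $p(u)>0$. With
$\bar\rho=\sum_up(u)\rho_u$, its Holevo quantity is
$\chi=S(\bar\rho)-\sum_up(u)S(\rho_u)$. This is the mutual information between the
label and the quantum system, and it is additive on product ensembles. For every
state $\sigma$ whose support contains that of $\bar\rho$,
\begin{equation}\label{eq:radius}
\sum_up(u)D(\rho_u\|\sigma)=\chi+D(\bar\rho\|\sigma)\ge\chi .
\end{equation}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] \cite[Ch.~V]{Bha} On positive definite operators, the inverse reverses
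the order, the logarithm is operator monotone and operator concave, and
\[
\log A-\log B=\int_0^\infty\bigl[(B+x)^{-1}-(A+x)^{-1}\bigr]\,dx .
\]
By a limit, $\tr A\log A\le\tr A\log B$ whenever $0\le A\le B$ and $B>0$.

\item[(F2)] (Lieb--Thirring inequality \cite{Ara}) For $A,B\ge0$ and $\alpha\ge1$,
we have $\tr\,(B^{1/2}AB^{1/2})^\alpha\le\tr A^\alpha B^\alpha$.

\item[(F3)] \cite[Ch.~2]{CK} The set $\mathsf P_n(\theta)$ of types (empirical
distributions) of sequences in $\theta^n$ has at most $K_n:=(n+1)^{|\theta|}$
elements. If $\mathsf T_q$ is the set of sequences of type $q$, then the product
distribution $q^n$ is constant on $\mathsf T_q$, and $q^n(\mathsf T_q)\ge1/K_n$.

\item[(F4)] (Holevo bound and Fano inequality \cite{Wil}) If a measurement
identifies one of $J$ equiprobable states with average error $\epsilon$, then
$\chi\ge(1-\epsilon)\log J-\log2$.

\item[(F5)] If $U$ and $G$ are independent classical variables, $G$ has values in
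$\Gamma$, and $Q$ is a quantum system, then
\[
I(U;Q)\le I(U;Q\mid G)\le I(U;Q)+\log|\Gamma| .
\]
Indeed, $I(U;Q\mid G)=I(U;QG)=I(U;Q)+I(U;G\mid Q)$, and the last term lies in
$[0,\log|\Gamma|]$ because $G$ is classical \cite{Wil}.
\end{enumerate}

\subsection{Communication Scenarios and Code Concepts}

\begin{definition}
An \textbf{arbitrarily varying classical-quantum wiretap channel} is a finite
family $\{(W_t,V_t):t\in\theta\}$ of maps $W_t:\mathsf A\to\mathcal S(H)$ and
$V_t:\mathsf A\to\mathcal S(H')$. For the input $a^n$ and the state sequence
$t^n$, the legitimate receiver obtains $W_{t^n}(a^n)=\bigotimes_iW_{t_i}(a_i)$ and
the eavesdropper obtains $V_{t^n}(a^n)=\bigotimes_iV_{t_i}(a_i)$. These maps are
extended linearly to $\mathsf P(\mathsf A^n)$. For $q\in\mathsf P(\theta)$, we put
$W_q=\sum_tq(t)W_t$.
\end{definition}

\begin{definition}
An \textbf{$(n,J)$ code} $\C$ consists of distributions
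$E(\cdot|j)\in\mathsf P(\mathsf A^n)$ and operators $D_j\ge0$ on $H^{\otimes n}$,
$j=1,\dots,J$, with $\sum_jD_j=\id$. Its \textbf{error} is
\[
P_e(\C,t^n)=1-\frac1J\sum_j\tr W_{t^n}(E(\cdot|j))D_j .
\]
Its \textbf{leakage} $\ell(\C,t^n)$ is the Holevo quantity of
$\{1/J,\,V_{t^n}(E(\cdot|j))\}$. We also write
$P_e(\C,q)=\sum_{t^n}q^n(t^n)P_e(\C,t^n)$. By linearity, this is the error of $\C$
on the memoryless channel $W_q^{\otimes n}$.
\end{definition}

\begin{definition}\label{def:cr}
A number $R\ge0$ is an \textbf{achievable secrecy rate under common randomness
assisted coding} if, for all $\epsilon,\delta,\zeta>0$ and all large $n$, there is
a finite family $(\C^\gamma)_{\gamma\in\Gamma}$ of $(n,J)$ codes with
$\frac1n\log J>R-\delta$ and
\begin{equation}\label{eq:crit}
\max_{t^n}\frac1{|\Gamma|}\sum_\gamma P_e(\C^\gamma,t^n)<\epsilon,
\qquad
\max_{t^n}\frac1{|\Gamma|}\sum_\gamma\ell(\C^\gamma,t^n)<\zeta .
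\end{equation}
The supremum of these rates is the \textbf{common randomness assisted secrecy
capacity} $C_s(\{(W_t,V_t):t\in\theta\};cr)$, or $C_s^{cr}$ for short.
\end{definition}

This is the definition of \cite{BCDN}. The leakage is not divided by $n$, and the
eavesdropper knows $\gamma$.

\begin{remark}\label{rem:unif}
Any random code with finitely many values may serve as the family in
Definition \ref{def:cr}. Choose a rational distribution on its values that is at
most twice the given one, and give each value a proportional number of labels
$\gamma$. The expected error and the expected leakage at most double.
\end{remark}

\begin{definition}
A \textbf{$k$-letter preprocessing} $\Lambda=(\mathsf U,p,T)$ consists of a finite
set $\mathsf U$, a distribution $p$ with support $\mathsf U$, and distributions
$T(\cdot|u)\in\mathsf P(\mathsf A^k)$. It defines the states
\[
\rho_{q,u}=W_q^{\otimes k}(T(\cdot|u)),\qquad
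\omega_{t^k,u}=V_{t^k}(T(\cdot|u)).
\]
We denote the Holevo quantities of $\{p(u),\rho_{q,u}\}$ and
$\{p(u),\omega_{t^k,u}\}$ by $\chi(p;B_q^{\otimes k})$ and $\chi(p;Z_{t^k})$, and
we set
\[
b(\Lambda)=\inf_{q\in\mathsf P(\theta)}\chi(p;B_q^{\otimes k}),\qquad
z(\Lambda)=\max_{t^k\in\theta^k}\chi(p;Z_{t^k}),\qquad
F_k=\sup_\Lambda\bigl(b(\Lambda)-z(\Lambda)\bigr).
\]
\end{definition}

The supremum over all $k$-letter preprocessings, with no bound on $|\mathsf U|$, is
written $\max_{\Lambda_k}$ in \cite{BCDN}.

\section{Random Codes for the Compound-Arbitrarily Varying Wiretap Channel}
\label{sec:mixed}

In this section, the legitimate receiver's channel is $W_q^{\otimes n}$ for an
unknown type $q$, while the eavesdropper's channel varies arbitrarily. We do not
need the deterministic capacity of this model, which is \cite[Theorem 1]{BCDN}.
The following statement about expectations is enough. Put
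\[
c_k=\log\bigl(2e\,(2+k\log\dim H)\bigr).
\]

\begin{theorem}\label{thm:mixed}
Let $\Lambda$ be a $k$-letter preprocessing and let
$0<R<b(\Lambda)-z(\Lambda)-c_k$. There is a $\beta>0$ such that, for all large $m$
and $n=km$, some random $(n,\lceil e^{mR}\rceil)$ code $\C$ with finitely many
values satisfies
\[
\max_{q\in\mathsf P_n(\theta)}\Ex\,P_e(\C,q)\le e^{-\beta m},
\qquad
\max_{t^n\in\theta^n}\Ex\,\ell(\C,t^n)\le e^{-\beta m}.
\]
\end{theorem}

\noindent\textit{Proof.}
\step{i) The Encoder}

Write $b=b(\Lambda)$, $z=z(\Lambda)$, and $\delta=(b-z-c_k-R)/4$. Let
$J=\lceil e^{mR}\rceil$ and $L=\lceil e^{m(z+2\delta)}\rceil$, so that
\begin{equation}\label{eq:JL}
JL\le4e^{m(b-c_k-2\delta)} .
\end{equation}
Draw $JL$ independent words $U_{j,l}\in\mathsf U^m$ according to $p^m$. To send
$j$, the sender picks $l\in\{1,\dots,L\}$ privately and uniformly, and passes each
letter of $U_{j,l}$ through $T$. That is,
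$E(\cdot|j)=\frac1L\sum_lT^{\otimes m}(\cdot|U_{j,l})$.

Below, $s\in(0,1]$ is a small constant that does not depend on $m$.

\step{ii) The Decoder and Its Error}

We begin with a substitute for the likelihood ratio $\rho_u/\bar\rho$.

\begin{lemma}[Likelihood Ratios]\label{lem:ratio}
Let $\{p(u),\rho_u\}$ be an ensemble in dimension $d$ with Holevo quantity $\chi$,
and let $r=2+\log d$. There are operators $Y_u>0$ with $\sum_up(u)Y_u\le\id$ such
that, for $0<s\le1/r$,
\[
\sum_up(u)\tr\rho_uY_u^{-s}\le\exp\bigl(-s(\chi-\log(2er))+s^2r^2\bigr).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\bar\rho+1/d$ lie in $[1/d,2]$. Round each of them up to an
integer power of $e$, and call the resulting operator $\tau$. Then
$\tr\tau\le2e$, the spectrum of $\tau$ lies in $[1/d,e]$, and $\tau$ has at most
$r$ spectral projections $P_i$. Set
\[
\hat\rho_u=\sum_iP_i\rho_uP_i+1/d,\qquad Y_u=\hat\rho_u\tau^{-1}.
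\]
The two factors of $Y_u$ commute, and the spectrum of $\hat\rho_u$ lies in
$[1/d,2]$. Hence $Y_u>0$, and $\log Y_u=\log\hat\rho_u-\log\tau$ has norm at most
$r$. Since $\bar\rho$ commutes with every $P_i$, we have
$\sum_up(u)Y_u=(\bar\rho+1/d)\tau^{-1}\le\id$.

For every vector $\psi$, the Cauchy--Schwarz inequality gives
$\|\rho_u^{1/2}\psi\|^2\le r\sum_i\|\rho_u^{1/2}P_i\psi\|^2$. Thus
$\rho_u\le r\hat\rho_u$, and (F1) yields
$\tr\rho_u\log\hat\rho_u\ge-S(\rho_u)-\log r$. Moreover,
$D(\bar\rho\,\|\,\tau/\tr\tau)\ge0$ yields
$-\tr\bar\rho\log\tau\ge S(\bar\rho)-\log(2e)$. Together,
\[
\sum_up(u)\tr\rho_u\log Y_u\ge\chi-\log(2er).
\]
As $e^{-y}\le1-y+y^2$ for $|y|\le1$, we have $Y_u^{-s}\le1-s\log Y_u+s^2r^2$. Take
the trace with $\rho_u$, average over $u$, and use $1+y\le e^y$.
\end{proof}

The next lemma turns such operators into a measurement.

\begin{lemma}[Quotient Measurement, cf.\ \cite{BeTo}]\label{lem:meas}
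Let $Y_1,\dots,Y_N>0$ have sum $\Sigma$. There are operators $D_i\ge0$ with
$\sum_iD_i=\id$ and $\id-D_i\le\log\Sigma-\log Y_i$.
\end{lemma}

\begin{proof}
Let $D_i=\int_0^\infty(\Sigma+x)^{-1}Y_i(\Sigma+x)^{-1}dx$. These operators sum to
$\int_0^\infty\Sigma(\Sigma+x)^{-2}dx=\id$. For $A=\Sigma+x$ and $B=Y_i+x$, we have
\[
A^{-1}(A-B)A^{-1}\le B^{-1}-A^{-1},
\]
because the difference is $(B^{-1}-A^{-1})B(B^{-1}-A^{-1})\ge0$. Integrating over
$x$ gives $\id-D_i$ on the left and, by (F1), $\log\Sigma-\log Y_i$ on the right.
\end{proof}

For each $q\in\mathsf P_n(\theta)$, let $Y_{q,u}$ be the operators of
Lemma \ref{lem:ratio} for $\{p(u),\rho_{q,u}\}$. Here $d=(\dim H)^k$, so
$\log(2er)=c_k$. If $s\le\min(1/r,\delta/r^2)$, then for all $q$
\begin{equation}\label{eq:moment}
\sum_up(u)\tr\rho_{q,u}Y_{q,u}^{-s}\le e^{-s(b-c_k-\delta)} .
\end{equation}
For a word $u^m\in\mathsf U^m$, define
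\[
Y_q(u^m)=Y_{q,u_1}\otimes\dots\otimes Y_{q,u_m},\qquad
Y(u^m)=\sum_{q\in\mathsf P_n(\theta)}Y_q(u^m).
\]
By (F3), $\Ex\,Y(U_{j,l})\le K_n\,\id$. Apply Lemma \ref{lem:meas} to the $JL$
operators $Y(U_{j,l})$ to obtain $D_{j,l}$, and decode with $D_j=\sum_lD_{j,l}$.
This decoder does not depend on $q$.

Fix $q$, $j$, and $l$, and condition on $U_{j,l}=u^m$. The conditional mean of
$\Sigma$ is at most $Y(u^m)+JLK_n$. Therefore
\begin{align*}
\Ex\bigl[\id-D_j\mid U_{j,l}=u^m\bigr]
&\le\log\bigl(Y(u^m)+JLK_n\bigr)-\log Y(u^m)\\
&=\log\bigl(1+JLK_n\,Y(u^m)^{-1}\bigr)\\
&\le\log\bigl(1+JLK_n\,Y_q(u^m)^{-1}\bigr)\\
&\le s^{-1}(JLK_n)^s\,Y_q(u^m)^{-s}.
\end{align*}
The first inequality uses $D_j\ge D_{j,l}$, Lemma \ref{lem:meas}, and the concavity
and monotonicity of the logarithm. The second follows from $Y\ge Y_q$ and (F1). The
third is the scalar inequality $s\log(1+y)\le\log(1+y^s)\le y^s$.

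When $u^m$ is sent over $W_q^{\otimes n}$, the output is
$\bigotimes_i\rho_{q,u_i}$. We take the trace with this state and average over
$u^m$, $l$, and $j$. The right side factorizes, so (\ref{eq:moment}) and
(\ref{eq:JL}) give
\begin{equation}\label{eq:error}
\Ex\,P_e(\C,q)\le s^{-1}(JLK_n)^se^{-ms(b-c_k-\delta)}
\le s^{-1}(4K_n)^se^{-ms\delta}.
\end{equation}

\step{iii) The Leakage}

\begin{lemma}[Covering in Expectation, cf.\ \cite{Hay15,CGHHL}]\label{lem:cover}
Let $\{p(u),\omega_u\}$ be an ensemble with average $\bar\omega$. Let
$U_1,\dots,U_L$ be independent with distribution $p$, and let
$\phi=\frac1L\sum_l\omega_{U_l}$. For $0<s\le1$,
\[
\Ex\,D(\phi\|\bar\omega)\le
s^{-1}L^{-s}\sum_up(u)\tr\omega_u^{1+s}\bar\omega^{-s}.
\]
\end{lemma}

\begin{proof}
We restrict all operators to the support of $\bar\omega$. By (F1) and the symmetry
in $l$,
\begin{align*}
\Ex\,D(\phi\|\bar\omega)
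&\le\Ex\tr\omega_{U_1}\bigl(\log(\phi+\bar\omega/L)-\log\bar\omega\bigr)\\
&\le\Ex\tr\omega_{U_1}\bigl(\log(\omega_{U_1}/L+\bar\omega)-\log\bar\omega\bigr).
\end{align*}
The second line is operator concavity, since the mean of $\phi+\bar\omega/L$ given
$U_1$ is $\omega_{U_1}/L+\bar\omega$.

Now let $A\ge0$ and $B>0$, and put $X=(B+x)^{-1/2}A(B+x)^{-1/2}$ for $x\ge0$. From
$y/(1+y)\le y^s$ and (F2), we get
\[
\tr A\bigl[(B+x)^{-1}-(A+B+x)^{-1}\bigr]=\tr X^2(1+X)^{-1}
\le\tr X^{1+s}\le\tr A^{1+s}(B+x)^{-1-s}.
\]
Integration over $x$ gives
$\tr A(\log(A+B)-\log B)\le s^{-1}\tr A^{1+s}B^{-s}$. Take $A=\omega_{U_1}/L$ and
$B=\bar\omega$, and multiply by $L$.
\end{proof}

For $t^k\in\theta^k$, let $\bar\omega_{t^k}=\sum_up(u)\omega_{t^k,u}$ and
\[
g_{t^k}(s)=\sum_up(u)\tr\omega_{t^k,u}^{1+s}\,\bar\omega_{t^k}^{-s}.
\]
This is a finite sum of exponentials in $s$, with $g_{t^k}(0)=1$ and
$g_{t^k}'(0)=\chi(p;Z_{t^k})\le z$. Since $\theta^k$ is finite, every sufficiently
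small $s>0$ satisfies $g_{t^k}(s)\le e^{s(z+\delta)}$ for all $t^k$. We fix such an
$s$ with $s\le\min(1/r,\delta/r^2)$.

Split a given $t^n$ into blocks $t^k_1,\dots,t^k_m$. For the word $u^m$, the
eavesdropper receives $\bigotimes_i\omega_{t^k_i,u_i}$. Under $p^m$, the average of
these states is $\bar\omega=\bigotimes_i\bar\omega_{t^k_i}$. We apply
Lemma \ref{lem:cover} to this product ensemble. For the state
$\phi_j=V_{t^n}(E(\cdot|j))$, it gives
\begin{equation}\label{eq:leak}
\Ex\,D(\phi_j\|\bar\omega)\le s^{-1}L^{-s}\prod_{i=1}^mg_{t^k_i}(s)
\le s^{-1}e^{-ms\delta}.
\end{equation}
By (\ref{eq:radius}), $\ell(\C,t^n)\le\frac1J\sum_jD(\phi_j\|\bar\omega)$. As $K_n$
is polynomial in $m$, (\ref{eq:error}) and (\ref{eq:leak}) prove
Theorem \ref{thm:mixed} with $\beta=s\delta/2$. \qed

\section{Secrecy Capacity of the Arbitrarily Varying Classical-Quantum Wiretap
Channel}\label{sec:main}

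We can now prove the main theorem of \cite{BCDN}. As $q$ ranges over
$\mathsf P(\theta)$, the channel $W_q$ ranges over the convex hull of
$\{W_t:t\in\theta\}$, so the formula below is the one stated there.

\begin{theorem}[{\cite[Theorem 2]{BCDN}}]\label{thm:main}
For every arbitrarily varying classical-quantum wiretap channel with a finite state
set $\theta$,
\[
C_s(\{(W_t,V_t):t\in\theta\};cr)
=\lim_{k\to\infty}\frac1k\sup_\Lambda
\Bigl(\inf_{q\in\mathsf P(\theta)}\chi(p;B_q^{\otimes k})
-\max_{t^k\in\theta^k}\chi(p;Z_{t^k})\Bigr),
\]
where $\Lambda$ ranges over the $k$-letter preprocessings.
\end{theorem}

\begin{proof}
We have $0\le F_k\le k\log\dim H$. For the product of two preprocessings, $z$ is
additive and $b$ is superadditive, so $F_{k+k'}\ge F_k+F_{k'}$. By Fekete's lemma,
the limit $F=\lim_kF_k/k$ exists. We show that $C_s^{cr}=F$.

\step{i) Achievement}

Let $\Lambda$, $R$, and $\C$ be as in Theorem \ref{thm:mixed}. For a permutation
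$\pi$ of $\{1,\dots,n\}$, write $\pi(a^n)=(a_{\pi(1)},\dots,a_{\pi(n)})$, and let
$P_\pi$ be the unitary that reorders tensor factors in the same way. Then
$P_\pi W_{t^n}(a^n)P_\pi^\dagger=W_{\pi(t^n)}(\pi(a^n))$, and likewise for $V$.
Hence the code $\C^\pi$ with encoder $E(\pi(a^n)|j)$ and decoder
$P_\pi^\dagger D_jP_\pi$ satisfies
\begin{equation}\label{eq:perm}
P_e(\C^\pi,t^n)=P_e(\C,\pi(t^n)),\qquad\ell(\C^\pi,t^n)=\ell(\C,\pi(t^n)).
\end{equation}

If $t^n$ has type $q$ and $\pi$ is uniform, then $\pi(t^n)$ is uniform on
$\mathsf T_q$. By (F3), this distribution is at most $K_nq^n$. Thus, for every
value of $\C$,
\begin{equation}\label{eq:robust}
\frac1{n!}\sum_\pi P_e(\C^\pi,t^n)\le K_n\,P_e(\C,q).
\end{equation}
We take the pair $(\C,\pi)$, with $\pi$ uniform and independent of $\C$, as the
common randomness (cf.\ Remark \ref{rem:unif}). By Theorem \ref{thm:mixed},
(\ref{eq:perm}), and (\ref{eq:robust}), for every $t^n$ the expected error is at
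most $K_ne^{-\beta m}$ and the expected leakage is at most $e^{-\beta m}$. Both
bounds tend to zero.

For a block length that is not a multiple of $k$, we append fewer than $k$ fixed
letters, which the legitimate receiver ignores. This changes neither the error nor
the leakage. So $R/k$ is achievable. Taking the supremum over $R$ and $\Lambda$
gives $C_s^{cr}\ge(F_k-c_k)/k$, which holds trivially if $F_k\le c_k$. Since
$c_k=O(\log k)$, we obtain $C_s^{cr}\ge F$.

\step{ii) Converse}

Let $(\C^\gamma)_{\gamma\in\Gamma}$ be a family of $(n,J)$ codes with encoders
$E^\gamma$ that satisfies (\ref{eq:crit}). For $m\in\mathbb N$, we define an
$nm$-letter preprocessing. Its label $U=(M_1,\dots,M_m)$ consists of $m$
independent uniform messages. A single $G$ is drawn uniformly from $\Gamma$,
independently of $U$, and all $m$ messages are encoded with $E^G$:
\[
T(a_1^n,\dots,a_m^n\mid j_1,\dots,j_m)
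=\frac1{|\Gamma|}\sum_\gamma\prod_{i=1}^mE^\gamma(a_i^n|j_i).
\]
Given $G$, the $m$ blocks form a product ensemble.

Let $B$ be the output of $W_q^{\otimes nm}$. Averaging the first condition of
(\ref{eq:crit}) with respect to $q^n$ gives
$\frac1{|\Gamma|}\sum_\gamma P_e(\C^\gamma,q)<\epsilon$. By (F5), additivity, and
(F4),
\[
I(U;B)\ge I(U;B\mid G)-\log|\Gamma|
\ge m\bigl((1-\epsilon)\log J-\log2\bigr)-\log|\Gamma| .
\]
Let $Z$ be the eavesdropper's output for any state sequence $(t_1^n,\dots,t_m^n)$.
By (F5), additivity, and the second condition of (\ref{eq:crit}),
\[
I(U;Z)\le I(U;Z\mid G)
=\sum_{i=1}^m\frac1{|\Gamma|}\sum_\gamma\ell(\C^\gamma,t_i^n)\le m\zeta .
\]
These bounds hold for all $q$ and all state sequences. Therefore
\[
F_{nm}\ge m\bigl((1-\epsilon)\log J-\log2-\zeta\bigr)-\log|\Gamma| .
\]
We divide by $nm$ and let $m\to\infty$, keeping the family of codes fixed. This
gives
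\begin{equation}\label{eq:conv}
(1-\epsilon)\frac{\log J}n\le F+\frac{\log2+\zeta}n .
\end{equation}
For an achievable rate $R$, we may take $\frac1n\log J>R-\delta$ with $n$
arbitrarily large and $\epsilon,\delta$ arbitrarily small. Hence $R\le F$.
\end{proof}

\section{Investigation of the Secrecy Criterion}\label{sec:crit}

The construction in \cite{BCDN} aims at secrecy for every single outcome of the
common randomness, which is more than Definition \ref{def:cr} asks for. Our
estimates give this as well. For classical channels, the corresponding result is in
\cite{WNB}.

\begin{corollary}
The capacity $C_s^{cr}$ does not change if the second condition of (\ref{eq:crit})
is replaced by either of the following:
\[
\text{1)}\ \ \max_{t^n}\frac1{|\Gamma|}\sum_\gamma\ell(\C^\gamma,t^n)<n\zeta,
\qquad\qquad
\text{2)}\ \ \max_{t^n}\max_\gamma\ell(\C^\gamma,t^n)<\zeta .
\]
\end{corollary}

\begin{proof}
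For 1), only the converse needs proof. It follows from (\ref{eq:conv}) with
$n\zeta$ in place of $\zeta$.

For 2), only the direct part needs proof. Take the random code $\C$ of
Theorem \ref{thm:mixed}, and let $\kappa=-\log\min_up(u)$. This number is positive
because $b(\Lambda)>0$. For fixed $t^n$, the $J$ variables $D(\phi_j\|\bar\omega)$
in (\ref{eq:leak}) are independent, and their means are at most $e^{-\beta m}$ for
large $m$. They lie in $[0,m\kappa]$, since $\phi_j\le e^{m\kappa}\bar\omega$.

By Hoeffding's inequality \cite{Hoe}, the average of $J$ independent variables in
$[0,c]$ exceeds its mean by $\eta$ with probability at most $\exp(-2J\eta^2/c^2)$.
Hence
\[
\Pr\Bigl(\max_{t^n}\ell(\C,t^n)>e^{-\beta m}+\zeta/2\Bigr)
\le|\theta|^n\exp\Bigl(-\frac{J\zeta^2}{2m^2\kappa^2}\Bigr).
\]
This tends to zero, because $J$ grows exponentially in $m$. By Markov's inequality,
$\sum_{q\in\mathsf P_n(\theta)}P_e(\C,q)>2K_ne^{-\beta m}$ has probability at most
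$1/2$. For large $m$, some value of $\C$ avoids both events. By (\ref{eq:perm}) and
(\ref{eq:robust}), its $n!$ permuted copies satisfy 2) and have average error at
most $2K_n^2e^{-\beta m}$. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Conclusion}

We have proved the formula of \cite{BCDN} for the common randomness assisted
secrecy capacity, including the passage to the multi-letter expression and the
existence of the limit. The direct part consists of two expectation bounds for one
random codebook, followed by a random permutation. The converse applies the chain
rule to a repeated code. The same estimates show that the error and the leakage can
be made to vanish exponentially, and that the capacity is unchanged when secrecy is
required only per letter or for every outcome of the common randomness.

\end{document}
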